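\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title{Seifert surfaces and the last step of a hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz proved that a genus $g$ knot $K \subset S^3$ with
$\rk \HFK(K,g) < 2^{n+1}$, where $n>0$, bounds at most $n$ pairwise
disjoint non-isotopic Seifert surfaces of genus $g$. His proof rests on
the theorem that sutured Floer homology detects products. We give a short
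proof that starts from the surface decomposition formula and does not
assume product detection. The main step is an Euler characteristic count
in an infinite cyclic cover of the last non-product term of a sutured
manifold hierarchy.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $K$ be a knot in $S^3$ of genus $g$. We view its Seifert surfaces as
lying in the exterior $X(K)$, and call two of them equivalent when they
are ambient isotopic there. The Kakimizu complex $MS(K)$ of
\cite{Kakimizu} has a vertex for each equivalence class of genus $g$
Seifert surfaces, and a simplex for each finite set of classes that can be
realized disjointly. By a theorem of Scharlemann and Thompson \cite{ST}
it is connected.

Juh\'asz \cite{Seifert} bounded its dimension using the knot Floer
homology of \cite{OSz,Ras}: if $n>0$ and $\rk \HFK(K,g) < 2^{n+1}$ then
$\dim MS(K) < n$. The purpose of this note is to simplify the proof.

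Nearly all the difficulty lies in a result that \cite{Seifert} quotes,
namely that the sutured Floer homology of a taut non-product sutured
manifold has rank at least two. Some such result is unavoidable, since
Juh\'asz's theorem itself implies that $\HFK$ detects fibred knots: if $K$
is not fibred then $MS(K \# K)$ is infinite \cite{Eisner}. Product
detection goes back to Ghiggini \cite{Ghiggini} and Ni \cite{Ni}. It was
proved for sutured Floer homology in \cite{decomposition}, with a
correction in \cite{polytope}, and for other Floer theories in
\cite{KM,GL}. The general proofs first make the manifold horizontally
prime. They then control its product annuli, either through the
characteristic product region or by cutting until the manifold is reduced.
Finally they distinguish two decomposing surfaces by cut-and-paste and a
computation of Chern classes or gradings.

We keep the idea, found in \cite{Ghiggini} and in all these papers, of
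comparing two surfaces that lie in opposite homology classes. However, we
compare them at the end of a hierarchy, where one of the two is already
known to cut the manifold into a product. There the Poincar\'e--Hopf
theorem and a property of free groups suffice to tell them apart
(Theorem~\ref{thm:last}). Horizontally prime and reduced manifolds,
homology products, cut-and-paste and Chern classes are not needed, and
neither is the product formula for horizontal decompositions used in
\cite{Seifert}. Theorem~\ref{thm:last} was suggested by Thurston's theorem
on fibred faces \cite{Thurston}. The use of the infinite cyclic cover
follows Stallings \cite{Stallings}, and recognizing products through
finite covers is an idea familiar from Friedl and Vidussi \cite{FV}.
Manifolds that decompose to a product in one step are also studied in
\cite{AFJ}, where product detection is an input.

We now list the definitions and results that will be used. Our terminology
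is that of \cite{Gabai,decomposition}. The boundary of a sutured manifold
$(M,\gamma)$ is divided as $R_- \cup \gamma \cup R_+$, where $\gamma$ is a
union of annuli and $M$ has corners along $\partial\gamma$. We write
$R(\gamma) = R_- \cup R_+$. A surface is \emph{open} if it has no closed
components. We say that $(M,\gamma)$ is \emph{balanced} if $M$ has no
closed components, $R(\gamma)$ is open and $\chi(R_-) = \chi(R_+)$. It is
\emph{taut} if $M$ is irreducible and $R(\gamma)$ is incompressible and
norm minimizing in $H_2(M,\gamma)$. It is a \emph{product} if it has the
form $(\Sigma \times I, \partial \Sigma \times I)$.

A \emph{decomposing surface} is a properly embedded oriented surface $S$
that meets $\gamma$ in arcs crossing from $R_-$ to $R_+$ and in circles
that are oriented parallels of the sutures. Let $\nu_S$ be its positive
unit normal. Cutting $M$ along $S$ gives a manifold $M'$ containing two
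copies $S_-$ and $S_+$ of $S$, along which $\nu_S$ points into and out of
$M'$, respectively. Adding $S_\pm$ to $R_\pm$ defines the decomposition
$(M,\gamma) \rightsquigarrow^S (M',\gamma')$.

\begin{defn}
In this note a decomposing surface $S$ is called \emph{nice} if it is open
and, for each component $V$ of $R(\gamma)$, the closed components of
$S \cap V$ are parallel, coherently oriented and non-separating in $V$.
\end{defn}

The following existence results are due to Gabai.

\begin{thm} \label{thm:Gabai}
Let $(M,\gamma)$ be a taut balanced sutured manifold.
\begin{enumerate}
\item There is a sequence of decompositions along connected nice surfaces
\[
(M,\gamma) = (M_0,\gamma_0) \rightsquigarrow (M_1,\gamma_1)
\rightsquigarrow \dots \rightsquigarrow (M_m,\gamma_m),
\]
called a hierarchy, whose terms are taut and whose last term is a product.
\item If $H_2(M)=0$ then every non-zero class in $H_2(M,\partial M)$ is
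represented by a nice surface that decomposes $(M,\gamma)$ into a taut
sutured manifold.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 4.2]{Gabai}. Part (2) is
\cite[Lemma 0.7]{Gabai2}, except that the surface given there may have
closed components. These are null-homologous, and discarding them
preserves tautness by \cite[Lemma 3.5]{Gabai}.

Fix a metric on $M$ in which $\gamma$ is orthogonal to $R(\gamma)$, and
take decomposing surfaces to be orthogonal to $\partial M$. Consider unit
vector fields on $M$ that equal the inward normal on $R_-$, the outward
normal on $R_+$, and the vertical field from $R_-$ to $R_+$ on $\gamma$.
A \emph{$\Spinc$ structure} is a class of such fields up to homotopy rel
$\partial M$ and modification inside a ball in each component of $M$. The
choice of ball does not matter.

\begin{defn}
A $\Spinc$ structure is \emph{outer} for a decomposing surface $S$ if it
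has a representative that is nowhere equal to $-\nu_S$ along $S$. The set
of these is denoted by $O_S$.
\end{defn}

The sutured Floer homology \cite{sutured} of a balanced sutured manifold
is a finitely generated abelian group that splits over $\Spinc$ structures
as $SFH(M,\gamma) = \bigoplus_\s SFH(M,\gamma,\s)$. Directly from its
definition, it is $\Z$ for a product and its rank is multiplicative under
disjoint union. The only other property we need is the decomposition
formula \cite[Theorem 1.3]{decomposition}.

\begin{thm} \label{thm:dec}
If $(M,\gamma)$ is balanced and
$(M,\gamma) \rightsquigarrow^S (M',\gamma')$ with $S$ nice, then
$(M',\gamma')$ is balanced and
\[
SFH(M',\gamma') \approx \bigoplus_{\s \in O_S} SFH(M,\gamma,\s).
\]
\end{thm}

So nice decompositions do not increase the rank. As observed in
\cite{decomposition}, applying this along a hierarchy gives
$\rk SFH(M,\gamma) \ge 1$ whenever $(M,\gamma)$ is taut.

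\begin{ex} \label{ex:knot}
The exterior $X(K)$ with two meridional sutures has sutured Floer homology
$\HFK(K)$, and its $\Spinc$ structures correspond to the Alexander
gradings. Decomposing along a genus $g$ Seifert surface $R$ gives the
sutured manifold $S^3(R)$, in which $R_\pm$ are the two copies of $R$.
Here Theorem~\ref{thm:dec} reads $SFH(S^3(R)) \approx \HFK(K,g)$; see
\cite[Theorem 1.5]{decomposition}.
\end{ex}

Finally, we use three classical facts. They are the Poincar\'e--Hopf
theorem with boundary \cite{Morse}, M.~Hall's theorem \cite{Hall}, and
Stallings' product theorem \cite{Stallings},
\cite[Theorem 10.2]{Hempel}.

\begin{prop} \label{prop:classical}
\leavevmode
\begin{enumerate}
\item Let $W$ be a compact $3$-manifold with corners. If a nowhere zero
vector field points into $W$ along a union $A$ of faces and out of $W$
along the other faces, then $\chi(W,A)=0$.
\item If $H$ is a finitely generated subgroup of a free group $G$ and
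$h \in G \setminus H$, then some finite index subgroup of $G$ contains $H$
but not $h$.
\item A connected taut balanced sutured manifold is a product if $R_-$ is
connected and $\pi_1(R_-) \to \pi_1(M)$ is onto.
\end{enumerate}
\end{prop}

In (3) the map is injective because $R_-$ is incompressible, so Stallings'
theorem applies and gives $(M,R_-) \cong (R_- \times I, R_- \times \{0\})$.

\section{The results}

\begin{thm} \label{thm:last}
Let $(M,\gamma)$ be a connected taut balanced sutured manifold that is not
a product. Suppose that a connected surface $S$ decomposes it into a
product $(M',\gamma')$. Then $[S] \neq 0$ in $H_2(M,\partial M)$, and
$O_S \cap O_T = \emptyset$ for every decomposing surface $T$ with
$[T] = -[S]$.
\end{thm}

\begin{proof}
Up to collars, $R_-(\gamma')$ is $(R_- \cap M') \cup S_-$. Hence
\begin{equation} \label{eqn:retract}
M' \text{ deformation retracts onto } (R_- \cap M') \cup S_-.
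\end{equation}
If $S$ separated $M$, we could retract first the side containing $S_-$ and
then the other side. This would deform $M$ onto $R_-$, so $(M,\gamma)$
would be a product by Proposition~\ref{prop:classical}(3). Thus $M'$ is
connected and $[S] \neq 0$.

Let $\widetilde M$ be the infinite cyclic cover dual to $S$, and let
$\widetilde R_\pm$ be the preimage of $R_\pm$. Number the lifts $S_i$ of
$S$ so that $i$ increases in the direction of $\nu_S$. For $a<b$ let
$M_{[a,b]}$ be the part of $\widetilde M$ between $S_a$ and $S_b$, which
is a chain of $b-a$ copies of $M'$. Assume that
$O_S \cap O_T \neq \emptyset$. We will again verify the hypotheses of
Proposition~\ref{prop:classical}(3).

\smallskip
\emph{Step 1: a region between $T$ and $S$.}
Fix $k>0$. Collapsing the complement of a collar of $T$ gives a map
$M \to \mathbb{R}/\Z$ that vanishes exactly on $T$ and decreases in the
direction of $\nu_T$. It is dual to $-[T]=[S]$, so it lifts to a function
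$f \colon \widetilde M \to \mathbb{R}$ that increases by $1$ under the
deck transformation taking $S_i$ to $S_{i+1}$. Choose an integer $c$ with
$f>c$ on $M_{[-k,k]}$, and then $a<-k-1$ with $f<c$ on $M_{[a,a+1]}$. Put
\[
P = M_{[a,k]}, \qquad L = (\widetilde R_- \cap P) \cup S_a.
\]
Applying \eqref{eqn:retract} to one copy of $M'$ at a time, starting next
to $S_k$, we see that $P$ deformation retracts onto $L$. As $L$ is a
surface with non-empty boundary, $\pi_1(P)$ is free.

Let $E$ be the component of $P \setminus f^{-1}(c)$ containing
$M_{[a,a+1]}$. Let $W$ be the component of $P \setminus E$ containing
$M_{[-k,k]}$, and set
\[
A = W \cap \widetilde R_- = W \cap L \neq \emptyset.
\]
The frontier $F$ of $W$ in $\widetilde M$ consists of $S_k$ and of lifts
of components of $T$ adjacent to $E$. Since $f<c$ on $E$, the lifts of
$\nu_S$ and $\nu_T$ together form the outward normal $\nu$ of $W$ along
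$F$. Moreover, $P \setminus W$ is connected, because every component of
$P \setminus E$ is adjacent to $E$.

\smallskip
\emph{Step 2: $\chi(W,A)=0$.}
An element of $O_S \cap O_T$ has representatives $u_0$ and $u_1$ such that
$u_0$ is never $-\nu_S$ on $S$ and $u_1$ is never $-\nu_T$ on $T$. After
changing $u_1$ in a ball disjoint from $T$, we can join them by a homotopy
$u_t$ rel $\partial M$. Lift it to $\widetilde M$. Choose
$\lambda \colon W \to [0,1]$ equal to $0$ on $S_k$ and to $1$ on
$F \setminus S_k$, and define $w(x) = \widetilde u_{\lambda(x)}(x)$. This
unit vector field is never $-\nu$ on $F$.

Extend $\nu$ to a unit field near $F$ that is tangent to
$\partial \widetilde M$, and add to $w$ the field $2\nu$, cut off outside
a small neighborhood of $F$. This creates no zeros. The result points
inward along $A$, outward along $F$ and $W \cap \widetilde R_+$, and is
tangent to the preimage of $\gamma$. A small perturbation makes it point
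outward there too, so Proposition~\ref{prop:classical}(1) gives
$\chi(W,A)=0$.

\smallskip
\emph{Step 3: finite covers.}
Let $\widehat P \to P$ be any finite cover, and denote preimages by hats.
We claim that
\begin{equation} \label{eqn:components}
\text{each component of } \widehat W
\text{ contains exactly one component of } \widehat A.
\end{equation}
Since $W$ is connected and $A \neq \emptyset$, we have
$H_0(\widehat W,\widehat A)=0$. Since $H_*(\widehat P,\widehat L)=0$,
excision and the exact sequence of a triple give
\[
H_2(\widehat W,\widehat A) \approx
H_2(\widehat W \cup \widehat L,\widehat L) \approx
H_3(\widehat P,\widehat W \cup \widehat L).
\]
The last group vanishes. Indeed, each component of
$\widehat P \setminus \widehat W$ covers the connected set
$P \setminus W \supset M_{[a,a+1]}$. So part of its boundary lies over
$R_+$ and outside $\widehat W \cup \widehat L$, and it carries no relative
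$3$-cycle. Thus $(\widehat W,\widehat A)$ has no homology in even degrees.
Its Euler characteristic is zero by Step 2, hence
$H_1(\widehat W,\widehat A;\mathbb{Q})=0$. This proves
\eqref{eqn:components}.

\smallskip
\emph{Step 4: conclusion.}
Taking $\widehat P=P$ shows that $A$ is connected. Let $x \in A$, and let
$H$ be the image of $\pi_1(A,x)$ in the free group $\pi_1(P,x)$. Suppose
that a loop $\ell$ in $W$ based at $x$ does not represent an element of
$H$. By Proposition~\ref{prop:classical}(2) there is a based finite cover
of $P$ in which all loops in $A$ lift to loops, while $\ell$ lifts to a
path with distinct endpoints. These endpoints lie in the same component of
$\widehat W$ but in different components of $\widehat A$, contrary to
\eqref{eqn:components}. So every loop in $W$ based at $x$ is homotopic in
$P$ to a loop in $A$.

For large $k$ the region $W$ contains any given compact subset of
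$\widetilde M$. Therefore $\widetilde R_-$ is connected and
$\pi_1(\widetilde R_-) \to \pi_1(\widetilde M)$ is onto. In other words,
every path in $\widetilde M$ with endpoints on $\widetilde R_-$ is
homotopic rel endpoints into $\widetilde R_-$. By path lifting the same
holds for $(M,R_-)$. So $(M,\gamma)$ is a product by
Proposition~\ref{prop:classical}(3), a contradiction.
\end{proof}

\begin{cor} \label{cor:two}
If $(M,\gamma)$ is taut and balanced, $H_2(M)=0$, and $(M,\gamma)$ is not
a product, then $\rk SFH(M,\gamma) \ge 2$.
\end{cor}

\begin{proof}
Take a hierarchy as in Theorem~\ref{thm:Gabai}(1). Let $(M_j,\gamma_j)$ be
its last non-product term, let $S$ be the surface along which this term is
decomposed, and let $(N,\delta)$ be the component containing $S$. The
other components are products. So $(N,\delta)$ and $S$ satisfy the
hypotheses of Theorem~\ref{thm:last}, and
\[
\rk SFH(M,\gamma) \ge \rk SFH(M_j,\gamma_j) = \rk SFH(N,\delta).
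\]
Each $M_{i+1}$ is obtained by cutting $M_i$ along an open surface
$\Sigma$, so $H_3(M_i,M_{i+1}) \approx H_2(\Sigma)=0$ and $H_2(M_{i+1})$
injects into $H_2(M_i)$. Hence $H_2(N)=0$.

As $[S] \neq 0$, Theorem~\ref{thm:Gabai}(2) provides a nice surface
$T \subset N$ with $[T]=-[S]$ that gives a taut decomposition. By
Theorem~\ref{thm:dec}, each of $O_S$ and $O_T$ supports a summand of
$SFH(N,\delta)$ of positive rank. These two sets are disjoint by
Theorem~\ref{thm:last}.
\end{proof}

We can now prove the main theorem of \cite{Seifert}.

\begin{thm} \label{thm:main}
Suppose that $n>0$ and that the genus $g$ knot $K \subset S^3$ satisfies
$\rk \HFK(K,g) < 2^{n+1}$. Then a family of pairwise disjoint,
inequivalent genus $g$ Seifert surfaces for $K$ has at most $n$ members,
that is, $\dim MS(K)<n$. When $n=1$, any two minimal genus Seifert
surfaces for $K$ are equivalent.
\end{thm}

\begin{proof}
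Let $R_0,\dots,R_n$ be such a family with $n+1$ members, indexed modulo
$n+1$ in the cyclic order of their boundaries on $\partial X(K)$. Any two
of them are homologous, so their union separates $X(K)$. Hence the family
cuts $X(K)$ into balanced sutured manifolds $(N_i,\delta_i)$ for
$0 \le i \le n$, where $\partial N_i$ consists of $R_i$, $R_{i+1}$ and an
annulus $\delta_i \subset \partial X(K)$.

Each $(N_i,\delta_i)$ is taut, because $X(K)$ is irreducible and the
surfaces have minimal genus. It is not a product, because $R_i$ and
$R_{i+1}$ are inequivalent. Also $H_2(N_i)=0$ by Alexander duality,
because $N_i \subset S^3$ has connected boundary. The surface
$R_1 \cup \dots \cup R_n$ in $S^3(R_0)$ is open and misses $R_\pm$, so it
is nice, and it decomposes $S^3(R_0)$ into $\coprod_i (N_i,\delta_i)$. By
Example~\ref{ex:knot}, Theorem~\ref{thm:dec} and Corollary~\ref{cor:two},
\[
\rk \HFK(K,g) = \rk SFH(S^3(R_0)) \ge
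\prod_{i=0}^n \rk SFH(N_i,\delta_i) \ge 2^{n+1},
\]
contrary to the hypothesis.

For $n=1$ this says that $MS(K)$ has no edges. Being connected \cite{ST},
it then has only one vertex.
\end{proof}

\begin{cor}
Let $K$ be an alternating knot whose Alexander polynomial has leading
coefficient $a_g$. If $n>0$ and $|a_g|<2^{n+1}$ then $\dim MS(K)<n$, and
if $|a_g|<4$ then $MS(K)$ is a point.
\end{cor}

\begin{proof}
By \cite{OSzalt} we have $\rk \HFK(K,g)=|a_g|$, so
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
A small example illustrates Theorem~\ref{thm:last}. Let $M$ be a solid
torus with two sutures, each running $p \ge 1$ times along the core. Let
$S$ be a meridian disk meeting the sutures minimally, and let $T=-S$. Then
$W$ is a ball and $A$ consists of $p$ strips, so $\chi(W,A)=1-p$. By
Step 2 the sets $O_S$ and $O_T$ can meet only when $p=1$, which is the
product case.

Note also that Corollary~\ref{cor:two}, applied to $S^3(R)$ for a minimal
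genus Seifert surface $R$, reproves the theorem of Ghiggini and Ni that
$K$ is fibred when $\rk \HFK(K,g)=1$.
\end{rem}

\end{document}
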